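\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\I}{{\cal I}}

\title{Induced subdivisions of a digraph are hard to find\\ in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed digraph $D$, we study the problem of deciding whether an oriented graph contains an induced subdivision of $D$. We settle its complexity for every $D$ that has a directed cycle: it is polynomial if $D$ is the disjoint union of spiders and one directed cycle of length two or three, and NP-complete otherwise. For acyclic $D$, we prove that it is NP-complete unless every component of $D$ is an oriented cycle or an oriented path with simple decorations at its ends. These results remove the need for $2$-cycles from the hardness theorem of Bang-Jensen, Havet and Trotignon outside a thin family of patterns, and they imply the dichotomy these authors conjectured for general inputs. Inside the remaining family we find both new polynomial and new NP-complete cases.
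\end{abstract}

\section{Introduction}

The complexity of detecting an induced subdivision of a fixed pattern varies with the pattern. For undirected graphs there are easy and hard cases, and no classification is known to us; see \cite{LLMT,ABPT}. The situation is similar for subdivisions of digraphs that need not be induced \cite{BHM,HMM}. Here we are concerned with induced subdivisions of digraphs.

In a {\it subdivision} of a digraph, arcs are replaced by directed paths. An {\it oriented graph} is a digraph without $2$-cycles. Bang-Jensen, Havet and Trotignon \cite{BHT} associated two problems with each digraph $D$.

\medskip
\noindent{\sc Problem} $\Pi_D$ (resp.\ $\Pi'_D$)\\
\underline{Input}: A digraph (resp.\ an oriented graph) $G$.\\
\underline{Question}: Is some induced subdigraph of $G$ a subdivision of $D$?
\medskip

A {\it node} is a vertex of in-degree or out-degree at least $2$, and a {\it spider} is an oriented tree with at most one node. We write $C_k$ for the directed cycle and $TT_k$ for the transitive tournament on $k$ vertices. The main theorem of \cite{BHT} says that, for an oriented graph $D$, the problem $\Pi_D$ is NP-complete unless all components of $D$ are spiders. It is conjectured there that for a general digraph $D$ the only further exceptions arise by adding one component $C_2$.

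The reductions behind this theorem rely on $2$-cycles in the input, and much less was established for $\Pi'_D$. It is shown in \cite{BHT} to be NP-complete when $D$ is an oriented graph having an induced $C_k$, $k\ge4$, with a vertex of degree $2$; when $D$ consists of two disjoint directed cycles; when $D$ is the strong tournament on four vertices; and under a degree and connectivity condition that covers $TT_k$ for $k\geq 4$. On the other hand, $\Pi'_D$ is polynomial for $C_3$, for $TT_3$, for $TT_3$ with a directed path leading to its source, and for certain oriented paths. So the theorem cannot carry over to oriented inputs without new exceptions. We know of no later published progress on $\Pi'_D$.

Our first result is a complete classification of the patterns that are not acyclic.

\begin{theorem}\label{main1}
Let $D$ be a digraph containing a directed cycle. If $D$ is the disjoint union of spiders and one $C_2$ or $C_3$, then $\Pi'_D$ is polynomial-time solvable. Otherwise $\Pi'_D$ is NP-complete.
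\end{theorem}

The second shows that the acyclic exceptions are built from paths and cycles. To {\it cap} a leaf $t$ of an oriented tree is to identify $t$ with the source of a new $TT_3$ if the arc at $t$ enters $t$, and with the sink of a new $TT_3$ if it leaves $t$. A {\it snake} is obtained from an oriented path by treating each end in one of three ways: leaving it alone, capping it, or identifying it with one end of each of several new directed paths. The third way may be used at one end only. Every spider is a snake.

\begin{theorem}\label{main2}
Let $D$ be an acyclic digraph. Then $\Pi'_D$ is NP-complete unless every component of $D$ is an oriented cycle or a snake.
\end{theorem}

In particular, $\Pi'_D$ is NP-complete for all tournaments on at least four vertices, all digraphs of minimum degree at least $3$, and all oriented trees that are not snakes. The conjecture mentioned above \cite[Conjecture 14]{BHT} also follows. Its open cases were patterns with a $2$-cycle, and for these Theorem~\ref{main1} gives hardness even on oriented inputs.

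\begin{corollary}\label{conj}
$\Pi_D$ is NP-complete for every digraph $D$ that is not a disjoint union of spiders and at most one $C_2$.
\end{corollary}

The proof has two parts. In Section~\ref{one} we replace one arc of $D$ by an instance of the induced directed path problem. The danger is that this instance itself contains pieces of a $D$-subdivision. We therefore design five versions of it, and show that almost every $2$-edge-connected piece is absent from one of them. In Section~\ref{two} we let two parts of the subdivision run through the instance and constrain each other. This completes the proofs of the results above.

We do not obtain a full dichotomy for the patterns left by Theorem~\ref{main2}, but we show that both behaviours occur among them. Section~\ref{poly} classifies the oriented trees with two nodes, and Section~\ref{cycles} gives infinitely many acyclic oriented cycles $D$ for which $\Pi'_D$ is NP-complete. Section~\ref{open} lists what remains open.

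\section{Terminology and known cases}

Digraphs have no loops or parallel arcs. Degrees, paths, cycles, components and bridges refer to the underlying multigraph unless we say ``directed''; thus a $2$-cycle is a cycle. The {\it blocks} of an oriented path or cycle are its maximal directed subpaths. The {\it converse} of a digraph is obtained by reversing all arcs; this does not change the complexity of $\Pi'_D$. A {\it claw} is an induced orientation of $K_{1,3}$.

A {\it core} of $D$ is a component, with at least two vertices, of the digraph obtained by deleting all bridges. For a core $B$, let $B^+$ be the subdigraph of $D$ induced by $B$ and its neighbours. It consists of $B$ and some pendant arcs.

All our problems clearly lie in NP, and all our constructions take polynomial time. We use the following facts, numbered as in the arXiv version of \cite{BHT}.

\begin{proposition}[{\cite[Propositions 4--6, Corollary 13]{BHT}}]\label{known}~
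\begin{itemize}
\item[(i)] If $D$ is the disjoint union of spiders and one $C_2$ or $C_3$, then $\Pi'_D$ is polynomial-time solvable.
\item[(ii)] If an oriented graph $D$ has a component $C$ with $\Pi'_C$ NP-complete, then $\Pi'_D$ is NP-complete.
\item[(iii)] If an oriented graph $D$ has a component that is not a spider, then $\Pi_D$ is NP-complete.
\end{itemize}
\end{proposition}

\section{NP-completeness results using one induced path}\label{one}

\subsection{Schemes}

A {\it scheme} $\Gamma$ transforms, in polynomial time, each instance $\I$ of some NP-complete problem into an oriented graph $\Gamma(\I)$ with a source $a$ and a sink $b$, both of degree $1$, such that $\Gamma(\I)$ has an induced directed $(a,b)$-path if and only if $\I$ is a yes-instance. It {\it avoids} a digraph $F$ if no $\Gamma(\I)$ contains an induced $F$-subdivision. We call $F$ {\it avoidable} if some scheme avoids it. If $F$ is avoidable, then so are its converse and every digraph containing $F$ as an induced subdigraph.

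Let $D^*$ be a subdivision of $D$ without $2$-cycles, let $e=uv$ be an arc of $D^*$, and put $r=|V(D)|+1$. To {\it insert $\Gamma(\I)$ in $e$}, delete $e$, add $r$ disjoint copies of $\Gamma(\I)$ with terminals $a_i,b_i$, and add the arcs $ua_1,b_1a_2,\dots,b_{r-1}a_r,b_rv$. The result $G$ is an oriented graph. If $\I$ is a yes-instance, then $G$ clearly contains an induced $D$-subdivision.

\begin{lemma}\label{cut}
Suppose that $\I$ is a no-instance and that $S$ is an induced $D$-subdivision in $G$. Then every cycle of $S$ lies in $D^*-e$ or in one copy of $\Gamma(\I)$, and every path of $S$ with both ends in $V(D^*)$ lies in $D^*-e$.
\end{lemma}
\begin{proof}
Otherwise $S$ contains, for every $i$, a path from $a_i$ to $b_i$ inside the $i$th copy. By the choice of $r$, in some copy all vertices of $S$ are subdividing vertices, and so have in- and out-degree $1$ in $S$. The path in that copy is directed and induced, a contradiction.
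\end{proof}

The next proof counts cycles, in the spirit of \cite[Theorem 9]{BHT}.

\begin{theorem}\label{core}
If $D$ has a core $B$ such that $B^+$ is avoidable, then $\Pi'_D$ is NP-complete.
\end{theorem}
\begin{proof}
Fix a scheme $\Gamma$ avoiding $B^+$. Call a core $A$ of $D$ {\it absent} if $\Gamma$ avoids $A^+$, and {\it present} otherwise. Form $D^*$ as follows. Subdivide every arc of every absent core once. Subdivide each present core $A$ as it is subdivided in some induced $A^+$-subdivision occurring in an output of $\Gamma$. Write $A^*$ for the core of $D^*$ arising from $A$. If $A$ is present, then $(A^*)^+$ is an induced subdigraph of an output of $\Gamma$.

Insert $\Gamma(\I)$ in an arc $e$ of $B^*$. Suppose that $\I$ is a no-instance and that the resulting oriented graph contains an induced $D$-subdivision $S$. For an absent core $A$, let $S_A$ be its subdivision in $S$. Together with its neighbours in $S$, it forms an induced $A^+$-subdivision $S_A^+$.

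By Lemma~\ref{cut}, $S_A$ lies in a copy of $\Gamma(\I)$ or in $D^*-e$. In the first case it misses the two terminals, so $S_A^+$ lies in the same copy, which is impossible. Hence $S_A$ lies in $C^*-e$ for some core $C$ of $D$. If $C$ were present, then $e$ would have no end in $C^*$, and $S_A^+$ would be an induced subdigraph of $(C^*)^+$, again impossible. So $C$ is absent.

Thus $S$ maps the cycles in absent cores of $D$ injectively to cycles that lie in the corresponding cores of $D^*$ and miss $e$. There are too few of these, since $e$ lies on a cycle of $B^*$.
\end{proof}

\subsection{Five schemes}\label{five}

Our schemes follow the idea of Bienstock \cite{Bie}, also used in \cite{BHT}: a path makes a sequence of choices, and chords exclude inconsistent ones. We use three kinds of gadget. A {\it fork} has one entry and two exits, and a {\it join} has two entries and one exit; these vertices may coincide. A {\it conflict} consists of two disjoint directed paths $X,Y$ and some arcs between them. Its entries are the origins of $X$ and $Y$, and its exits are their termini.

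To {\it connect} an exit to an entry, we add a new vertex, called a {\it link}, with an arc from the exit and an arc to the entry. Let $\I$ be an instance of 3-SAT with three distinct variables in each clause. Each clause gets a {\it section}, in which two connected forks branch into three {\it routes}, one per literal, and two connected joins merge them again. The sections are connected in series. A link $a$ precedes the first, and a link $b$ follows the last. For each pair of complementary literals occurring in clauses $j<k$, take a conflict; assign its path $X$ to the route of the occurrence in clause $j$, and $Y$ to the route of the occurrence in clause $k$. Each route is formed by connecting its exit of a fork, the paths assigned to it in any order, and its entry of a join.

For $1\le i\le5$, let $\Gamma_i(\I)$ be built in this way with the conflict $\Lambda_i$, the fork and the join below.

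\begin{center}
\begin{tabular}{c|l|l|l|l|l}
$i$ & $X$ & $Y$ & other arcs of $\Lambda_i$ & fork & join\\ \hline
1 & $x$ & $y$ & $yx$ & one vertex & one vertex\\
2 & $x_1x_2$ & $y_1y_2$ & $y_1x_1,\ y_1x_2,\ y_2x_1,\ y_2x_2$ & $TT_3$ & converse of fork\\
3 & $x_1x_2$ & $y_1y_2$ & $x_1y_1,\ x_2y_1,\ x_2y_2,\ y_2x_1$ & $\Lambda_3+u$ & converse of fork\\
4 & $x$ & $y_1y_2y_3$ & $xy_1,\ xy_2,\ y_3x$ & one vertex & one vertex\\
5 & $x_1x_2x_3$ & $y_1y_2$ & $x_1y_1,\ y_1x_2,\ x_2y_2,\ y_2x_1,\ x_3y_1$ & $\Lambda_5+u$ & one vertex
\end{tabular}
\end{center}

The entry of the fork $TT_3$ is its source, and its other vertices are the exits. The fork $\Lambda_i+u$ is a copy of $\Lambda_i$ with a new entry $u$ and arcs $ux_1,uy_1$; its exits are those of $\Lambda_i$. Forks with extra arcs also appear, as ``switches'', in \cite{BHT}. Note that no arc joins two gadgets and that every triangle lies inside a gadget.

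\begin{lemma}
Each $\Gamma_i$ is a scheme.
\end{lemma}
\begin{proof}
Each fork and join has an induced directed path from each entry to each exit. If $\I$ is satisfiable, follow the route of a true literal in each section. This visits each gadget at most once and gives an induced directed $(a,b)$-path.

Conversely, let $P$ be such a path. In every $\Lambda_i$ there is an arc from the terminus of $Y$ to the origin of $X$, so $P$ cannot pass through a conflict from the origin of $X$ to the terminus of $Y$. Hence $P$ can advance from the links of the first $j$ sections to those of later sections only through the link between sections $j$ and $j+1$. If $P$ passed through a conflict from the origin of $Y$ to the terminus of $X$, it would return to an earlier section and would have to visit such a link twice. Moreover, in $\Lambda_i$ each of $X,Y$ is the only induced directed path between its ends. So $P$ follows one route in each section. Being induced, it does not contain both paths of a conflict. The chosen literals can therefore all be made true.
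\end{proof}

A {\it horn} of a triangle $T$ at $v\in T$ is an arc between $v$ and a vertex outside $T$ with no other neighbour in $T$. It either enters or leaves $T$. We write $(s,m,t)$ for the transitive triangle with arcs $sm,mt,st$. Let $M$ be this triangle together with a pendant arc $mw$.

\begin{lemma}\label{props}~
\begin{itemize}
\item[(1)] In $\Gamma_1(\I)$, all degrees are at most $3$, and all in- and out-degrees are at most $2$.
\item[(2)] $\Gamma_2(\I)$ has no claw and no directed triangle, and two triangles sharing an arc induce a $TT_4$.
\item[(3)] $\Gamma_3(\I)$ has no claw. Furthermore:
\begin{itemize}
\item[(a)] a strong induced subdigraph on at least four vertices has four pairwise adjacent vertices;
\item[(b)] the vertices of two triangles sharing an arc induce a digraph with a directed cycle or a vertex of in- or out-degree $3$;
\item[(c)] two horns at distinct vertices of a transitive triangle $(s,m,t)$ both enter or both leave it if and only if they are at $s$ and $t$.
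\end{itemize}
\item[(4)] $\Gamma_4$ avoids $C_4$. It also avoids every digraph consisting of a directed cycle and one further vertex that sends arcs to exactly two vertices of the cycle.
\item[(5)] $\Gamma_5$ avoids $M$.
\end{itemize}
\end{lemma}
\begin{proof}
Item (1) is immediate. For (2), every gadget is a transitive tournament in which each vertex has one outside neighbour.

(3) Every neighbourhood is covered by two cliques, so there is no claw. A directed cycle that is not inside a gadget must pass through a conflict from $y_1$ to $x_2$. The only directed $(y_1,x_2)$-path in $\Lambda_3$ is $y_1y_2x_1x_2$, whose vertices are pairwise adjacent. So a strong induced subdigraph with no four pairwise adjacent vertices is a single vertex or lies in a gadget. In the latter case, if it is not a single vertex, it misses $u$ and so has at most three vertices. This proves (a).

Statements (b) and (c) are invariant under taking the converse, so we need not consider joins. Two triangles sharing an arc span $\Lambda_3$, or $\{u,x_1,y_1,y_2\}$, or $\{u,x_1,y_1,x_2\}$. The first two sets contain the directed triangle $x_1y_1y_2$, and in the third $y_1$ has in-degree $3$. This proves (b). The transitive triangles are $(x_1,x_2,y_1)$, $(x_2,y_1,y_2)$ and $(u,x_1,y_1)$. For the first two, horns at $x_1,y_1$ enter and horns at $x_2,y_2$ leave. The third has a horn only at $u$. This proves (c).

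(4) Every directed cycle uses an arc $y_3x$, and hence the only in-neighbour $y_2$ of $y_3$. So the induced directed cycles are the triangles $xy_2y_3$. If two vertices of such a triangle receive arcs from outside in an induced subdigraph, then this subdigraph contains $y_1$, and the arc $xy_1$ leaves the triangle. But in a subdivision of a digraph as in (4), the directed cycle is induced, two of its vertices receive arcs from outside, and no arc leaves it.

(5) In an $M$-subdivision, the vertex $m$ has an in-neighbour and two non-adjacent out-neighbours. In $\Gamma_5(\I)$ all out-degrees are at most $2$, and only the vertices $x_2,x_3,y_2$ have non-adjacent out-neighbours. Every arc entering one of them lies in one of the directed triangles $x_1x_2y_2$, $y_1x_2x_3$, $x_1y_1y_2$. So an induced $M$-subdivision would contain a directed triangle, whereas $M$ is acyclic.
\end{proof}

\subsection{The cores that cannot be avoided}

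\begin{theorem}\label{list}
Let $B$ be a core of a digraph such that $B^+$ is not avoidable. Then $B^+$ is $C_2$, $C_3$, an acyclic oriented cycle, or a $TT_3$ with one pendant arc, which enters its source or leaves its sink.
\end{theorem}
\begin{proof}
Numbers refer to the items of Lemma~\ref{props}. By (1), all degrees in $B^+$ are at most $3$ and all in- and out-degrees are at most $2$. If $B^+$ is a cycle, we are done by (4). Assume that it is not.

\medskip\noindent{\it Case 1: $B$ has a directed cycle.}
Let $Z$ be a shortest one. It is induced, and some vertex $z$ of $Z$ has degree $3$. Take an induced $B^+$-subdivision $S$ in some $\Gamma_2(\I)$. By (2), each vertex of degree $3$ lies in a transitive triangle of $S$, which must be an unsubdivided triangle of $B$. These triangles are pairwise disjoint: two that meet share an arc, and a $TT_4$ has a vertex of out-degree $3$.

Let $T$ be the one containing $z$. It shares an arc $uv$ with $Z$, and its third vertex $w$ is outside $Z$ because $Z$ is induced. Suppose that a third arc joins $w$ to a vertex $z'$ of $Z$. Then $z'\ne u,v$, and $z'$ has degree $3$. The triangle containing $z'$ likewise has a vertex outside $Z$, which can only be $w$. This contradicts disjointness. So $F=Z\cup T$ is an induced subdigraph of $B^+$.

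If $w$ is the source or the sink of $T$, then $F$ is avoidable by (4) or its converse. Otherwise $F$ is strong. A subdivision of $F$ without $2$-cycles is then strong and has at least four vertices, only two of which have degree $3$. So $F$ is avoidable by (3a). In both cases $B^+$ is avoidable, a contradiction.

\medskip\noindent{\it Case 2: $B$ is acyclic.}
Take an induced $B^+$-subdivision $S$ in some $\Gamma_3(\I)$. It has a vertex of degree $3$ and no claw. This vertex therefore lies in a triangle $(s,m,t)$ of $S$, which is an unsubdivided triangle of $B$. By (3b), every other arc of $S$ at $s$, $m$ or $t$ is a horn. By the degree bounds, a horn of $S$ at $s$ enters the triangle and one at $t$ leaves it. By (3c), they do not both exist.

Suppose that $S$ has a leaving horn at $m$, and let $mw$ be the corresponding arc of $B^+$. By (3c), $t$ has degree $2$, so $w$ is not adjacent to $t$. Nor is $w$ adjacent to $s$, since the arc would enter $s$ and close a directed triangle. Hence $B^+$ contains an induced $M$, contrary to (5). An entering horn at $m$ yields the converse of $M$ in the same way.

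So exactly one further arc is incident with the triangle, and it enters $s$ or leaves $t$. This arc is a bridge, and $B$ is the triangle.
\end{proof}

A {\it capped tree} is an oriented tree with some leaves capped, possibly none. Its {\it branch vertices} are the vertices of degree at least $3$ in the tree. They are exactly the centres of its claws.

\begin{lemma}\label{twobranch}
If $D$ is a capped tree with at least two branch vertices, then $\Pi'_D$ is NP-complete.
\end{lemma}
\begin{proof}
Take $D^*=D$, and let $G$ be obtained by inserting $\Gamma_2(\I)$ in a bridge $e$ separating two branch vertices. The centres of claws in $G$ are the branch vertices of $D$. An induced $D$-subdivision in $G$ has at least that many claw centres, so it contains all of them. As it is connected, Lemma~\ref{cut} shows that $\I$ is a yes-instance.
\end{proof}

\section{NP-completeness results using two parts of the pattern}\label{two}

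\subsection{A short directed cycle and another component}

\begin{lemma}\label{dicycle}
Suppose that every directed cycle of $D$ is a component of $D$ and has length at most $3$. Let $Z$ be one of them. If some component of $D-Z$ is not a spider, then $\Pi'_D$ is NP-complete.
\end{lemma}
\begin{proof}
For a digraph $H$, let $\mu(H)$ be the number of its cycles plus the number of its paths joining two distinct nodes. This is invariant under subdivision and does not increase on passing to a subdigraph. Let $D^*$ be a subdivision of $D-Z$ without $2$-cycles. By hypothesis, some arc $e=uv$ lies on a cycle or path counted by $\mu(D^*)$.

Take an instance $\I$ of 3-SAT with variables $z_1,\dots,z_n$, $n\geq 3$, and add the clauses $z_i\vee\bar z_i$. Obtain $R$ from $D^*-e$ by adding the stable sets $L_i=\{z_i,\bar z_i\}$ and all arcs from $u$ to $L_1$, from $L_i$ to $L_{i+1}$ for $i<n$, and from $L_n$ to $v$. Let $W$ have a stable set $W_j$ for the $j$th clause, with one vertex per literal, and all arcs from $W_j$ to $W_{j+1}$, cyclically. Form $G$ from the disjoint union of $W$ and $R$ by adding an arc from each vertex of $W$ to the complementary literal in $R$.

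If $\I$ is satisfiable, then $V(D^*)$ and one true literal from each $W_j$ and each $L_i$ induce a $D$-subdivision.

Conversely, let $S$ be an induced $D$-subdivision in $G$. No arc goes from $R$ to $W$, so every directed cycle lies in $R$ or in $W$. A directed cycle of $R$ that meets some $L_i$ contains $u$, and exists only if $e$ is on a directed cycle of $D^*$. Hence $R$ has fewer disjoint directed cycles than $D$. So some component $C$ of $S$ is a directed cycle in $W$.

The cycle $C$ meets every $W_j$, so every vertex of $W$ has a neighbour in $C$. Thus $S-C$ lies in $R'=R-N(C)$. Because of the added clauses, $R'$ has at most one vertex in each $L_i$, so it is a subdigraph of a subdivision of $D^*$. If $R'$ missed some $L_i$, the choice of $e$ would give $\mu(R')<\mu(D^*)=\mu(S-C)$, which is impossible. So the literals in $R'$ define a truth assignment. Each literal on $C$ is true, since its complement lies in $N(C)$. Hence $\I$ is satisfiable.
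\end{proof}

\subsection{Two legs at a branch vertex}

Let $D$ be a capped tree with exactly one branch vertex $c$. The {\it legs} of $D$, or of a subdivision of $D$, are the components left by deleting $c$. A leg is {\it bent} if it contains a node of the whole digraph. The number of bent legs is invariant under subdivision.

A single bent leg sent into a scheme could use a chord and end there. We send two legs side by side, so that one of them can use a chord only by blocking the other.

\begin{lemma}\label{legs}
If $D$ is a capped tree with exactly one branch vertex and at least two bent legs, then $\Pi'_D$ is NP-complete.
\end{lemma}
\begin{proof}
Choose arcs $e,e'$ joining the branch vertex $c$ to two bent legs, and a third arc at $c$. Let $\tau$ be the number of these three arcs that leave $c$. By taking the converse we may assume that $\tau\in\{2,3\}$, and then that $e$ leaves $c$.

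Given an instance $\I$ of 3-SAT, build a digraph $N$ as in Subsection~\ref{five} from the following gadgets. The conflict consists of the two arcs $X=x_1x_2$ and $Y=y_1y_2$ only. The fork is obtained from it by adding an entry $u$ and the arcs $ux_1,uy_1$. The join is the converse of the fork. So every gadget has two distinguished arcs $X,Y$. The instance $\I$ is satisfiable if and only if some directed $(a,b)$-path of $N$ uses at most one of them in each gadget.

Let $N'$ be a copy of $N$, with all arcs reversed if $e'$ enters $c$. Primes denote corresponding objects in $N'$. Replace $e$ by $N$, joining $c$ to $a$ and $b$ to the other end of $e$ by arcs directed like $e$. Replace $e'$ by $N'$ in the same way, with $a'$ adjacent to $c$.

For each gadget, arrange the four arcs $X,Y,X',Y'$ in this cyclic order. Whenever an arc $pq$ is immediately followed by an arc $rs$ in this order, add
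\[
pr,\ qr,\ sp\quad\text{if }\tau=2,\qquad\qquad pr,\ qr,\ ps\quad\text{if }\tau=3.
\]
Call the resulting oriented graph $G$. It has the following property, which also holds with $X$ and $Y$ exchanged.
\begin{itemize}
\item[$(*)$] No arc joins $X$ and $X'$, and the tails of $X$ and $X'$ are adjacent to all four vertices of $Y\cup Y'$.
\end{itemize}
If $\I$ is satisfiable, a suitable path in $N$ and its copy in $N'$ give an induced $D$-subdivision.

\begin{claim}
The only vertex of $G$ that is the centre of a claw with exactly $\tau$ leaving arcs is $c$.
\end{claim}
\begin{proof}
The other vertices of $D$ are not centres of claws. A vertex of $N\cup N'$ on no distinguished arc has at most one out-neighbour, or two adjacent ones. Consider a distinguished arc $pq$, followed by $rs$.

If $\tau=3$, then $q$ has out-degree $2$, and the out-neighbours of $p$ are $q,r,s$, of which $r,s$ are adjacent. If $\tau=2$, the out-neighbours of $p$ are the adjacent vertices $q,r$. The only in-neighbour of $q$ is then $p$, and $p$ is adjacent to all out-neighbours of $q$ but one.
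\end{proof}

Let $S$ be an induced $D$-subdivision in $G$. By the claim, $c$ plays its own role in $S$, so each neighbour of $c$ lies in a different leg of $S$. A leg of $D$ that is not bent is a component of $G-c$ containing no node of $G$. By counting bent legs, the legs $R$ and $R'$ of $S$ containing $a$ and $a'$ are both bent. They are disjoint, and no arc joins them.

We follow $R$ and $R'$ from $a$ and $a'$. Suppose that they begin with corresponding paths of $N$ and $N'$, ending at links other than $b,b'$, and that no earlier vertex of these paths has any other neighbour in $R\cup R'$. No node of $S$ has been met, so both legs continue into the next gadget, and neither can stop before it contains a node.

Thus $R$ contains the tail of a distinguished arc of this gadget, say $X$. By $(*)$, $R'$ misses $Y\cup Y'$. Its only way to continue is along $X'$, so it contains both vertices of $X'$. By $(*)$ again, $R$ misses $Y\cup Y'$ too. Hence the two legs traverse the gadget along corresponding paths, with no other neighbours, and reach the next links.

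Since $N$ is acyclic, we eventually obtain a directed $(a,b)$-path of $N$ in $R$. The argument shows that it uses at most one distinguished arc of each gadget. So $\I$ is satisfiable.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main1}]
The polynomial cases are Proposition~\ref{known}(i). Let $D$ be any other digraph with a directed cycle. Every directed cycle lies in a core. So, by Theorems~\ref{core} and~\ref{list}, we may assume that every directed cycle is a component of length at most $3$. Now Lemma~\ref{dicycle} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Proposition~\ref{known}(ii), we may assume that $D$ is connected and is neither a cycle nor a snake. By Theorems~\ref{core} and~\ref{list}, we may assume that every core is a $TT_3$ attached by a single bridge, entering its source or leaving its sink. Then $D$ is a capped tree. Since it is not a snake, it has at least two branch vertices, or one branch vertex and at least two bent legs. Lemma~\ref{twobranch} or Lemma~\ref{legs} applies.
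\end{proof}

\begin{proof}[Proof of Corollary~\ref{conj}]
Use Theorem~\ref{main1} if $D$ has a $2$-cycle, and Proposition~\ref{known}(iii) otherwise.
\end{proof}

\section{A polynomial-time algorithm for trees with two nodes}\label{poly}

Oriented paths with three blocks are treated in \cite[Corollary 22]{BHT} when an end block has length one. There, a chord of a shortest path produces a new solution. Applying this idea to locally induced walks covers all paths with three blocks, and more.

\begin{theorem}
Let $D$ be an oriented tree with exactly two nodes. Then $\Pi'_D$ is polynomial-time solvable if one of the nodes has degree $2$, and NP-complete otherwise.
\end{theorem}
\begin{proof}
The second statement follows from Lemma~\ref{twobranch}. For the first, let the nodes be $c$ and $t$. By taking the converse we may assume that $t$ is a sink of degree $2$. Then $D$ consists of a spider $A$ containing $c$, a directed $(c,t)$-path, and another directed path $Q$ ending at $t$. It suffices to look for subdivisions in which only the $(c,t)$-path is lengthened. Put $\ell=|V(D)|$. Those in which this path has length at most $2\ell$ are found by brute force.

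For the others, enumerate the images of $A$, of $Q$, and of the first vertices $v_0=c,v_1,\dots,v_\ell$ of the path, checking that they induce the correct subdigraph. We keep the same names for the images. Search for a directed walk $v_0v_1\dots v_n$ extending these vertices, with $v_n=t$ and $n>2\ell$, such that
\begin{itemize}
\item any $2\ell$ consecutive terms form an induced directed path;
\item for $i>\ell$, the vertex $v_i$ is neither in nor adjacent to $A\cup\{v_0,\dots,v_{\ell-1}\}$;
\item for $i<n$, the vertex $v_i$ is neither in nor adjacent to $Q-t$.
\end{itemize}
This is a reachability problem on $2\ell$-tuples of vertices, so it takes polynomial time. Every subdivision of the kind sought gives such a walk.

Conversely, take such a walk. Call $(i,j)$ a chord if $j\ge i+2$ and $v_i,v_j$ are adjacent; then $j-i\ge2\ell$. A repetition $v_i=v_j$ with $i<j$ gives the chord $(i,j-1)$. So if there is no chord, we have an induced $D$-subdivision. Otherwise choose a chord with $j$ minimum, and then with $i$ minimum. The vertices $v_0,\dots,v_j$ are distinct, and $i\ge\ell$. The only arc between $v_0\dots v_i$ and $v_{j-\ell}\dots v_j$ joins $v_i$ and $v_j$. Whatever its direction, these two paths and $A$ induce a $D$-subdivision.
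\end{proof}

\section{Induced subdivisions of oriented cycles}\label{cycles}

Some of the cycles left by Theorem~\ref{main2} are hard for a topological reason.

\begin{theorem}\label{orcycle}
Let $D$ be an oriented cycle with $2k$ blocks, each of length at least $2$, where $k\ge2$ is even. Then $\Pi'_D$ is NP-complete.
\end{theorem}
\begin{proof}
By Theorem~\ref{core}, it suffices to give a scheme avoiding $D$. Satisfiability is NP-complete for formulas with a planar incidence graph in which every variable has one literal occurring twice and the other once \cite{DJPSY}. Let $\I$ be such a formula, and let $H$ be any subdivision of its incidence graph. Then $\I$ is satisfiable if and only if the vertices of $H$ can {\it claim} incident edges so that
\begin{itemize}
\item no edge is claimed by both ends;
\item each variable claims all the edges of one of its literals;
\item each other vertex claims at least one edge.
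\end{itemize}
Indeed, a variable claims the edges of its false literal, a clause claims an edge leading to a true literal, and the subdividing vertices pass the claims on.

A planar graph can be drawn in linear time on a grid of linear width and height, with vertices as horizontal segments, edges as vertical segments, and no crossings \cite{RT}. Subdivide each edge at every integer height it crosses, stretch the drawing horizontally, and shift the resulting unit edges slightly sideways. We obtain a drawing of some $H$ in a region $(0,w)\times[0,h)$, with $w,h$ polynomially bounded integers, as follows. Vertices are horizontal segments with integer ends, and two segments at the same height have an integer point between them. Edges are vertical segments of length $1$ with abscissa in $\mathbb Z+\frac12$. Two edges at the same vertex have abscissas at least $3$ apart.

\medskip\noindent{\it The scheme.}
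Give the integer point $(\xi,\eta)$, $0\le\xi<w$, the index $\xi+w\eta$. For $0\le i\le wh$, create a {\it layer} $L_i$. If the point of index $i$ lies on a vertex of $H$, then $L_i$ has three vertices, of {\it levels} $0,1,2$, with all arcs from higher to lower levels. Otherwise $L_i$ is a single vertex. Add the following arcs from $L_i$ to $L_{i+1}$. If both layers have three vertices, join equal levels. Otherwise add one arc, which leaves a three-vertex layer at level $2$ and enters one at level $0$. Let $L_0=\{a\}$ and $L_{wh}=\{b\}$.

Each end of an edge of $H$ lies between two consecutive layers, and we place a {\it lift} there. It has a type $(p,q)$. At a variable, the two edges of the repeated literal get the types $(0,1)$ and $(1,2)$, from left to right. All other lifts have type $(0,2)$.

For each edge, choose an end that is not a variable, lying between $L_i$ and $L_{i+1}$ say. Its lift is a vertex $y$, with all arcs from $L_i$ to $y$ and from $y$ to $L_{i+1}$. Let the other end lie between $L_j$ and $L_{j+1}$ and have type $(p,q)$. Its lift is an arc $xx'$, with arcs to $x$ from the levels at least $p$ of $L_j$, and from $x'$ to the levels at most $q$ of $L_{j+1}$. Finally add the {\it cross arcs} $x'y$ and $yx$. This defines $\Gamma(\I)$.

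\begin{claim}
$\Gamma$ is a scheme.
\end{claim}
\begin{proof}
A directed $(a,b)$-path using a cross arc contains the whole triangle $xx'y$. So an induced one uses no cross arc and visits all layers in order. Along each vertex of $H$ it climbs from level $0$ to level $2$, and it can climb only by lifts. Let each vertex claim the edges whose lifts are used at that vertex. The types ensure the last two conditions on claims, and the cross arcs ensure the first.

Conversely, take a minimal valid set of claims. Use each claimed lift to pass from level $p$ to level $q$, and otherwise stay on the same level. This gives an induced directed $(a,b)$-path.
\end{proof}

Suppose now that $C$ is an induced $D$-subdivision in $\Gamma(\I)$. It has $2k$ blocks, none of length $1$, and at least eight vertices. ``Left'' and ``right'' refer to the order of the layers.

\begin{claim}
The cycle $C$ has $k$ cross arcs of the form $yx$ and $k$ of the form $x'y$. Deleting them leaves $2k$ directed paths running from left to right, no two meeting the same layer. Each arc $yx$ joins two right ends, and each arc $x'y$ joins two left ends.
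\end{claim}
\begin{proof}
In the absence of cross arcs, each layer is a clique separating its left from its right. So if $C$ had no cross arc, it would lie in two consecutive layers and a lift, and have at most six vertices. Hence $C$ has a cross arc. It has at most one in each triangle $xx'y$.

Suppose that $C$ contains $yx$, with $i,j$ as above. Then $x'\notin C$, so the other arc of $C$ at $x$ is some $vx$ with $v\in L_j$, and $x$ is a sink. Both blocks ending at $x$ have length at least $2$. So $v$ has an in-neighbour on $C$. This vertex lies to the left of $L_j$, since the in-neighbours of $v$ in $L_j$ are adjacent to $x$. Likewise $y$ has an in-neighbour on $C$, which lies in $L_i$. The next vertex of $C$ lies to the left of $L_i$, since $y$ is adjacent to all of $L_i\cup L_{i+1}$. Thus $C$ continues to the left from both ends of $yx$. Symmetrically, it continues to the right from both ends of an arc $x'y$, and $x'$ is a source.

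Let $P$ be one of the paths left by deleting the cross arcs. As layers are cliques, $P$ meets each of them in at most one vertex or one arc, and no other such path meets the same layer. Hence $P$ moves monotonically through the layers. When it is traversed from left to right, only an arc inside a layer could point backwards, and this arc would be a block of length $1$. So $P$ is directed from left to right. The $k$ sinks and $k$ sources of $C$ therefore correspond to its arcs $yx$ and $x'y$ respectively.
\end{proof}

Form a cylinder by identifying the points $(\xi,\eta)$ and $(\xi+w,\eta-1)$ of the plane. The horizontal lines of integer height become one helix, on which the layers appear in order. Draw the $2k$ paths of the claim along the helix, and draw each cross arc as its edge of $H$. By the claim, this is a simple closed curve. It therefore winds $0$ or $\pm1$ times around the cylinder.

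Unroll the curve in the plane. Its total vertical displacement is a sum of $2k$ terms $\pm1$, hence even, and it equals the winding number up to sign. So the winding number is $0$, and we obtain a simple closed polygon in the plane.

Traverse this polygon. It makes a half-turn along each vertical side. For a side coming from an arc $yx$, the half-turn is anticlockwise exactly when the side is traversed upwards. For a side coming from an arc $x'y$, it is anticlockwise exactly when the side is traversed downwards. Let $\sigma$ be the total vertical displacement along the $k$ sides of the first kind. Along the other sides it is $-\sigma$, so the total turning angle is $2\pi\sigma$. A simple polygon turns by $\pm2\pi$, whence $\sigma=\pm1$. But $\sigma\equiv k\pmod 2$ and $k$ is even, a contradiction.
\end{proof}

\section{Remarks and open problems}\label{open}

The monotonicity conjecture of \cite[Conjecture 29]{BHT} asserts that hardness passes from a pattern to every digraph containing it as an induced subdigraph. Assuming P$\ne$NP, Theorem~\ref{main1} confirms this for $\Pi'$ whenever the larger digraph has a directed cycle, since all induced subdigraphs of the polynomial patterns in that theorem are again polynomial. Tractability, in contrast, is not preserved by disjoint unions: $C_3$ and $TT_3$ are both polynomial, and their union is NP-complete.

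To finish the classification of $\Pi'_D$, it remains to treat acyclic disjoint unions of snakes and oriented cycles. Paths and cycles were already singled out in \cite[Problems 30 and 31]{BHT}. Theorem~\ref{main2} shows that, up to decorated ends and disjoint unions, they are the only cases left.

\begin{problem}
Is $\Pi'_D$ polynomial-time solvable for every snake $D$?
\end{problem}

The proof of Theorem~\ref{orcycle} uses both the parity of $k$ and the lengths of the blocks. We do not know whether either hypothesis is needed when $k\ge2$.

\begin{problem}
Determine the complexity of $\Pi'_D$ when $D$ is the $4$-cycle with four blocks, and when $D$ is an oriented cycle with $2k$ long blocks and $k$ is odd.
\end{problem}

\begin{thebibliography}{9}
\bibitem{ABPT} P. Aboulker, \'E. Bonnet, T. Picavet and N. Trotignon. Induced disjoint paths without an induced minor. arXiv:2502.05289, 2025.
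\bibitem{BHM} J. Bang-Jensen, F. Havet and A. K. Maia. Finding a subdivision of a digraph. {\it Theoret. Comput. Sci.} 562 (2015), 283--303.
\bibitem{BHT} J. Bang-Jensen, F. Havet and N. Trotignon. Finding an induced subdivision of a digraph. {\it Theoret. Comput. Sci.} 443 (2012), 10--24. arXiv:1309.1553.
\bibitem{Bie} D. Bienstock. On the complexity of testing for odd holes and induced odd paths. {\it Discrete Math.} 90 (1991), 85--92.
\bibitem{DJPSY} E. Dahlhaus, D. S. Johnson, C. H. Papadimitriou, P. D. Seymour and M. Yannakakis. The complexity of multiterminal cuts. {\it SIAM J. Comput.} 23 (1994), 864--894.
\bibitem{HMM} F. Havet, A. K. Maia and B. Mohar. Finding a subdivision of a prescribed digraph of order 4. arXiv:1708.01777, 2017.
\bibitem{LLMT} B. L\'ev\^eque, D. Y. Lin, F. Maffray and N. Trotignon. Detecting induced subgraphs. {\it Discrete Appl. Math.} 157 (2009), 3540--3551.
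\bibitem{RT} P. Rosenstiehl and R. E. Tarjan. Rectilinear planar layouts and bipolar orientations of planar graphs. {\it Discrete Comput. Geom.} 1 (1986), 343--353.
\end{thebibliography}

\end{document}
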